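\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.3cm,vmargin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CK{\mathcal{CK}}
\newcommand\Pcal{\mathcal{P}}

\begin{document}

\begin{center}
{\bf\LARGE The Schwarz--Pick lemma for harmonic maps\\[1mm] by way of Parseval's identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
In this paper we give a short proof of the Schwarz--Pick lemma of Forstneri\v c and Kalaj for harmonic maps from the disc to the unit ball of $\R^n$, $n\ge 2$, which are conformal at a point. We multiply the map by a linear polynomial and apply Parseval's identity. Two terms of the resulting sum give the sharp estimate, and the vanishing of the others determines the extremal maps. The proof needs no boundary values, no duality, and no advance knowledge of the extremal maps.

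\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} harmonic map, Schwarz--Pick lemma, Parseval's identity, conformal minimal disc

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} Primary: 30C80; Secondary: 31A05, 53A10

\vspace*{0.1cm}
}
\end{quote}

\section{Introduction}\label{sec:intro}

In this paper we show that the sharp Schwarz--Pick lemma for harmonic maps from the unit disc $\D\subset\C$ to the unit ball $\B^n\subset\R^n$, due to F.\ Forstneri\v c and D.\ Kalaj \cite{FK} (2021), follows from a single application of Parseval's identity; see Theorem \ref{th:main}. The idea is already visible in the planar case, which extends the classical lemma of H.\ A.\ Schwarz and G.\ Pick \cite{Pick} (1915).

\begin{theorem}[{\cite[Theorem 1.1]{FK}}]\label{th:plane}
Suppose that a harmonic self-map $f$ of $\D$ has conformal differential at a point $z$. Then
\[
	(1-|z|^2)\,\|df_z\|\le 1-|f(z)|^2,
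\]
and the two sides agree exactly when $f$ is a holomorphic or antiholomorphic automorphism of $\D$.
\end{theorem}

To see the inequality, move the point to the origin and arrange by a rotation or reflection that $f(z)=a+rz+O(|z|^2)$ with $r\ge 0$. For $0<\rho<1$, the function $(1+\bar a e^{it})f(\rho e^{it})$ has Fourier coefficients $a$ and $\rho r+|a|^2$ in degrees $0$ and $1$, and its modulus is at most $|1+\bar a e^{it}|$. Hence
\[
	|a|^2+(\rho r+|a|^2)^2\le 1+|a|^2,
\]
and letting $\rho\to1$ gives $r\le 1-|a|^2$. The general case differs only in that $1+\bar a e^{it}$ becomes $R+\bar a e^{it}$, where $R$ is the radius of the affine disc in $\B^n$ tangent to the map.

The earlier proofs known to us proceed by duality. The original one \cite[Sect.\ 3]{FK} adapts L.\ Lempert's method of stationary discs \cite{Lempert} (1981) to the tube $\B^n\times i\R^n$. M.\ Kne\v zevi\'c and M.\ Mateljevi\'c \cite{KM} (2026) dispensed with the tube and treated balls in Hilbert spaces. They represent the map as a Poisson integral, evaluate a weighted pairing of its boundary function with a M\"obius parameterization of the affine disc, and bound this pairing using supporting hyperplanes. A similar argument for a family of convex plane domains is given by Forstneri\v c and Kalaj in \cite{FK2} (2026). Each of these proofs starts from the expected extremal map, builds a linear functional from the normals to the target along its boundary curve, and compares the boundary values of the two maps. None of these steps occurs below, where the extremal map is obtained at the end by summing a geometric series. On the other hand, duality applies to other convex targets, while our argument is particular to the ball.

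Multiplying a bounded function by a polynomial before applying Parseval's identity is a classical device for holomorphic functions. It goes back at least to I.\ Schur \cite{Schur} (1917) and underlies J.\ Clunie's method \cite{Clunie} (1959); see C.\ Badea and A.\ Renard \cite{BR} for Schwarz--Pick inequalities derived from contractive matrices. Parseval's identity without a multiplier is used in \cite[Sect.\ 4]{FK} to prove a weaker bound which holds for all harmonic maps. Our contribution is the observation that a multiplier of degree one turns that elementary argument into a proof of the sharp theorem in every dimension.

Section \ref{sec:results} contains the statement of the theorem and its consequence for minimal surfaces. The theorem is proved in Section \ref{sec:proof}.

\section{The main results}\label{sec:results}

We write $z=x+iy$ and use the Euclidean norm $|\cdot|$ on $\R^n$ and $\C^n$. A map $f:\D\to\R^n$ is harmonic if its components are, and it is {\em conformal at} $z$ if the vectors $f_x(z)$ and $f_y(z)$ are orthogonal and of equal length. This common length, which may be zero, is then the operator norm $\|df_z\|$, and it also equals $|\nabla f(z)|/\sqrt2$.

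\begin{theorem}[{\cite[Theorem 2.1]{FK}}]\label{th:main}
Let $n\ge 2$, and let $z\in\D$ be a point at which the harmonic map $f:\D\to\B^n$ is conformal. Put
\[
	\Lambda=df_z(\R^2),\qquad \Sigma=(f(z)+\Lambda)\cap\B^n,\qquad
	R=\sqrt{1-|f(z)|^2\sin^2\theta},
\]
where $\theta\in[0,\pi/2]$ is the angle which $f(z)$ makes with $\Lambda$. Then
\begin{equation}\label{eq:main}
	\|df_z\|\ \le\ \frac1R\cdot\frac{1-|f(z)|^2}{1-|z|^2}.
\end{equation}
The two sides are equal if and only if $f$ maps $\D$ conformally and diffeomorphically onto $\Sigma$. (If $f(z)=0$ or $df_z=0$, any value of $\theta$ may be used.)
\end{theorem}

For $n=2$ we have $R=1$, and this is Theorem \ref{th:plane}.

For completeness we recall how the distance-decreasing property of minimal surfaces is deduced from Theorem \ref{th:main} in \cite{FK}. The Cayley--Klein metric of the ball is
\[
	\CK(w,v)=\frac{\sqrt{(1-|w|^2)|v|^2+(w\cdot v)^2}}{1-|w|^2},\qquad w\in\B^n,\ v\in\R^n.
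\]
Let $M$ be a connected conformal surface, orientable or not, which admits a conformal covering map $h:\D\to M$. Its Poincar\'e metric $\Pcal_M$ is the complete metric determined by $h^*\Pcal_M=|dz|/(1-|z|^2)$.

\begin{corollary}[{\cite[Theorem 2.6]{FK}}]\label{cor:CK}
If $f:M\to\B^n$ is harmonic and everywhere conformal, then $f^*\CK\le\Pcal_M$, so $f$ does not increase distances. If $f$ preserves the length of one nonzero tangent vector, or the distance between two distinct points, then $f$ is a conformal diffeomorphism of $M$ onto an affine disc in $\B^n$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} to $g=f\circ h$ at a point $z$. For $\xi\in\R^2$, the vector $v=dg_z(\xi)$ lies in $\Lambda$, so $|g(z)\cdot v|\le|g(z)|\,|v|\cos\theta$. Therefore
\[
	\CK(g(z),v)\le\frac{R\,|v|}{1-|g(z)|^2}\le\frac{|\xi|}{1-|z|^2}.
\]
If equality holds for some $\xi\ne0$, then $g$ is a conformal diffeomorphism onto $\Sigma$. In that case the covering $h$ is injective, and $f=g\circ h^{-1}$. Finally, if $f$ preserves the distance between two distinct points, then it preserves the lengths of the vectors tangent to a shortest geodesic joining them.
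\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

If $df_z=0$, then \eqref{eq:main} is strict and $f$ is not a diffeomorphism, so assume that $df_z\ne0$. Precomposing $f$ with a holomorphic automorphism of $\D$ which sends $0$ to $z$ multiplies the norm of the differential by $1-|z|^2$ and leaves $\Lambda$, $\Sigma$ and $R$ unchanged. We may therefore take $z=0$.

Put $r=\|df_0\|>0$. Completing $f_x(0)/r$ and $f_y(0)/r$ to an orthonormal basis, of either orientation, we identify $\R^n$ with $\C\times\R^{n-2}$ in such a way that
\begin{equation}\label{eq:normal}
	f(0)=(a,p),\qquad df_0(\zeta)=(r\zeta,0)\quad(\zeta\in\C).
\end{equation}
(For $n=2$, omit the second component and read $|p|=0$.) Then $|p|=|f(0)|\sin\theta$, and so
\[
	R^2=1-|p|^2,\qquad R^2-|a|^2=1-|f(0)|^2>0,\qquad \Sigma=R\,\D\times\{p\}.
\]
By the usual description of the automorphisms of a disc, there is exactly one conformal diffeomorphism $\D\to\Sigma$ which takes $0$ to $(a,p)$ and whose differential at $0$ is a positive multiple of $\zeta\mapsto(\zeta,0)$, namely
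\begin{equation}\label{eq:extremal}
	z\longmapsto\Big(R\,\frac{a+Rz}{R+\bar az},\ p\Big).
\end{equation}
Its differential at $0$ has norm $(R^2-|a|^2)/R$, which is the right hand side of \eqref{eq:main}. This settles the ``if'' part of the theorem. The rest is the following lemma.

\begin{lemma}\label{lem:main}
A harmonic map $f:\D\to\B^n$ normalized by \eqref{eq:normal} satisfies $Rr+|a|^2\le R^2$. If equality holds, then $f$ is the map \eqref{eq:extremal}.
\end{lemma}

\begin{proof}
Regard $\C\times\R^{n-2}$ as a subset of $\C^{n-1}$. Being harmonic, $f$ has an expansion
\[
	f(\rho e^{it})=\sum_{k\in\Z}c_k\,\rho^{|k|}e^{ikt},\qquad c_k\in\C^{n-1},\quad 0\le\rho<1,
\]
and \eqref{eq:normal} says that
\[
	c_{-1}=0,\qquad c_0=(a,p),\qquad c_1=(r,0).
\]
Since $|f|<1$, Parseval's identity for the product $(R+\bar ae^{it})f(\rho e^{it})$ gives
\[
	\sum_{k\in\Z}\big|R\rho^{|k|}c_k+\bar a\rho^{|k-1|}c_{k-1}\big|^2
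	\le\int_0^{2\pi}|R+\bar ae^{it}|^2\,\frac{dt}{2\pi}=R^2+|a|^2.
\]
Letting $\rho\to1$ in each finite partial sum, we get
\begin{equation}\label{eq:parseval}
	\sum_{k\in\Z}|Rc_k+\bar ac_{k-1}|^2\le R^2+|a|^2.
\end{equation}
The terms with $k=0$ and $k=1$ are $R^2(|a|^2+|p|^2)$ and $(Rr+|a|^2)^2+|a|^2|p|^2$. As $|p|^2=1-R^2$, they add up to $(Rr+|a|^2)^2+R^2+|a|^2-R^4$. Thus \eqref{eq:parseval} reads
\begin{equation}\label{eq:key}
	(Rr+|a|^2)^2+\sum_{k\ne0,1}|Rc_k+\bar ac_{k-1}|^2\le R^4,
\end{equation}
which proves the inequality.

If $Rr+|a|^2=R^2$, then \eqref{eq:key} forces $Rc_k=-\bar ac_{k-1}$ for all $k\ne0,1$. It follows that $c_k=0$ for every $k<0$: directly if $a=0$, and by descending induction from $c_{-1}=0$ if $a\ne0$. For $k\ge1$ we get $c_k=(-\bar a/R)^{k-1}c_1$. Summing the geometric series yields
\[
	f(z)=\Big(a+\frac{Rrz}{R+\bar az},\ p\Big)=\Big(R\,\frac{a+Rz}{R+\bar az},\ p\Big).\qedhere
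\]
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\begin{remark}\label{rem:multiplier}
The multiplier need not be guessed. With $1+\lambda e^{it}$ in its place, $\lambda\in\C$, the same two terms give
\[
	|r+\lambda a|^2\le1-|f(0)|^2+R^2|\lambda|^2.
\]
The choice $\lambda=0$ is the bound of \cite[Theorem 2.2]{FK} at a conformal point, and the bound on $r$ is smallest for $\lambda=\bar a/R$. The weight $|1+\lambda e^{it}|^2$ with this value of $\lambda$ also appears in \cite{FK} and \cite{KM}, where it serves to clear the denominator of the extremal map. The normalization \eqref{eq:normal}, which expresses conformality as the vanishing of one Fourier coefficient, is used in \cite{FK2,KM} as well.
\end{remark}

\begin{remark}\label{rem:Hilbert}
The dimension plays no role in the proof. Replacing $\R^{n-2}$ by $\Lambda^\perp$, and $\C^{n-2}$ by the complexification of $\Lambda^\perp$, the same lines prove the extension of Theorem \ref{th:main} to the unit ball of a real Hilbert space, obtained in \cite{KM}.
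\end{remark}

\end{document}
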